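\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\hf}{{\tfrac12}}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\lt}{\ell^2(\Z)}
\newcommand{\tvpo}[3]{\,{}_2\vp_1\left(
\genfrac{.}{.}{0pt}{}{#1}{#2};q,{#3}\right)}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}
\title[Orthogonality relations by a contour shift]
{Koelink's one-parameter orthogonality relations\\ by a single contour shift}
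\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D45, 33D15, 47B36}
\keywords{basic hypergeometric series, Jacobi operator, orthogonality
relations, residue calculus}

\begin{abstract}
Koelink determined the spectral decompositions of the self-adjoint
extensions of a Jacobi operator on $\lt$ whose eigenfunctions are
${}_2\vp_1$-series with lower parameter $-q$. We give a short proof which
covers both of his parameter regimes at once. One Wronskian is obtained from
the $q$-binomial theorem, and one shift of a contour then gives the whole
spectral measure. The argument also corrects the published formula for the
discrete masses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Orthogonality relations for a family of special functions can often be found
by diagonalising an operator of which they are eigenfunctions. Koelink
\cite{Koel} did this for the $q$-exponential function of Ismail and Zhang
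\cite{IsmaZ}, and more generally for the series
${}_2\vp_1(ay,a/y;-q;q,tq^k)$, $k\in\Z$. The operator is a doubly infinite
Jacobi operator with a one-parameter family of self-adjoint extensions. His
main result \cite[Thms.~5.8, 6.3]{Koel} is the spectral decomposition of these
extensions, in two regimes for $(a,t)$.

The proof in \cite{Koel}, which is the only one known to us, starts from
Watson's connection formula and its inverse. It uses Stieltjes--Perron
inversion on $(-1,1)$, constructs an additional solution to exclude
eigenvalues at $\pm1$, and treats the rest of the real line separately. The
second regime needs its own Wronskians and is handled by analogy. Inversion
of the Stieltjes transform remains the usual method for such operators, see
e.g.\ Groenevelt \cite{Groe}. The general theory of Eckhardt and Teschl
\cite[\S2]{EckhT} gives the existence of a scalar spectral measure and of a
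unitary transform, but the measure still has to be computed by inversion.

The proof below rests on two observations. The first is that a single
evaluation, the Wronskian \eqref{eq:Wc}, determines both the boundary
condition and the $c$-function expansion. So no connection formula has to be
quoted or inverted, and the two regimes need not be distinguished. The second
is that, with $z=\hf(y+y^{-1})$, the Green kernel times $dz$ is holomorphic in
$y$ on the whole unit circle, including $y=\pm1$. Hence a large contour can be
moved onto that circle. This gives the weight and the discrete masses together
and shows that there is nothing else. No inversion formula and no analysis of
the endpoints are needed.

The operator, its eigenfunctions and its Green kernel are those of
\cite{Koel}, but no result of that paper is used. Integrating a Green function
over large contours is classical, see Titchmarsh \cite{Titc}. Working with the
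Jost function in the variable $y$ is standard in the scattering theory of
orthogonal polynomials, see Geronimo and Case \cite{GeroC}. We let the contour
cross the real axis by inserting a factor which vanishes there, a device of
M.~Riesz that is familiar from Newman \cite{Newm}. Apart from elementary
analysis we use the spectral theorem, von Neumann's description of
self-adjoint extensions, and the formulas recalled at the end of this section.

In \S\ref{sec:sol} we introduce the eigenfunctions and compute the Wronskian.
In \S\ref{sec:ext} we find the eigenfunction that satisfies the boundary
condition. The contour is shifted in \S\ref{sec:spec}, and the outcome is
Theorem \ref{thm:main}. The statements printed in \cite{Koel} need a few small
corrections, which are explained in Remark \ref{rmk:compare}.

{\em Notation.} We take $0<q<1$ and $\N=\{1,2,\ldots\}$, and we write
$q$-shifted factorials and basic hypergeometric series as in Gasper and Rahman
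\cite{GaspR}. A ${}_2\vp_1$-series stands for its meromorphic continuation in
the argument, whose poles lie in $\{1,q^{-1},q^{-2},\ldots\}$. The function
$\te(x)=(x,q/x;q)_\infty$ satisfies
\begin{equation}\label{eq:theta}
\te(qx)=-x^{-1}\te(x).
\end{equation}
The $q$-binomial theorem \cite[(1.3.2)]{GaspR} is
\begin{equation}\label{eq:qbin}
\sum_{n=0}^\infty\frac{(a;q)_n}{(q;q)_n}\,x^n
=\frac{(ax;q)_\infty}{(x;q)_\infty},\qquad |x|<1.
\end{equation}
Use it to expand $(cq^m;q)_\infty/(bq^m;q)_\infty$ in the $m$-th term of a
${}_2\vp_1$-series, and once more to sum over $m$. The result is Heine's
formula \cite[(1.4.1)]{GaspR},
\begin{equation}\label{eq:Heine}
\tvpo{a,b}{c}{x}=\frac{(b;q)_\infty}{(c;q)_\infty}
\sum_{n=0}^\infty\frac{(c/b;q)_n}{(q;q)_n}\,b^n\,
\frac{(axq^n;q)_\infty}{(xq^n;q)_\infty},\qquad 0<|b|<1,
\end{equation}
which by continuation holds for all $x\notin\{1,q^{-1},\ldots\}$.

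\section{The recurrence and three of its solutions}\label{sec:sol}

This section contains the calculations with basic hypergeometric series. The
two regimes of \cite{Koel} are
\begin{enumerate}
\item $a=q^{1/2}e^{i\phi}$ and $t=ire^{-i\phi}\notin\R_{>0}$, with
$\phi\in\R$, $r\in\R\setminus\{0\}$;
\item $a=is$ and $t<0$, with $s\in\R\setminus\{0\}$.
\end{enumerate}
We assume only the following properties, which the two have in common:
\begin{equation}\label{eq:hyp}
\begin{gathered}
at\in i\R\setminus\{0\},\qquad \bar a\in\{q/a,-a\},\\
a_k^2:=(1-q^{-k}/t)(1+q^{1-k}/a^2t)>0\quad\text{for all }k\in\Z.
\end{gathered}
\end{equation}
The factors of $a_k^2$ are complex conjugates in case (1) and positive in
case (2). The third regime of \cite[Lemma~3.1]{Koel}, which is not pursued
there, satisfies \eqref{eq:hyp} as well. Note that \eqref{eq:hyp} implies
$t,-a^2t\notin q^\Z$.

Take $a_k>0$, and for sequences $f,g$ on $\Z$ put
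\[
(Lf)_k=\hf(a_kf_{k+1}+a_{k-1}f_{k-1}),\qquad
[f,g]_k=\hf a_k(f_{k+1}g_k-f_kg_{k+1}).
\]
Then
\begin{equation}\label{eq:Green}
(Lf)_k\,g_k-f_k\,(Lg)_k=[f,g]_k-[f,g]_{k-1}.
\end{equation}
So the Wronskian $[f,g]$ of two solutions of $Lf=zf$ does not depend on $k$.
It vanishes exactly when they are linearly dependent.

Define $\al_k$ by
\begin{equation}\label{eq:alpha}
\frac{\al_{k+1}}{\al_k}=\frac{a\,(1+q^{1-k}/a^2t)}{a_k},\qquad
\lim_{k\to-\infty}a^{-k}\al_k=1.
\end{equation}
This normalisation is possible since $a_k=1+O(q^{-k})$ as $k\to-\infty$. At the
other end $a_k=O(q^{-k})$ and $|\al_{k+1}/\al_k|^2=q(1+O(q^k))$, so that
\begin{equation}\label{eq:size}
\al_k=O(q^{k/2}),\qquad a_k\al_k\al_{k+1}=O(1),\qquad k\to\infty.
\end{equation}

From now on $z=\hf(y+y^{-1})$. The connected open set
$\Omega=\{y\neq0\mid y^2\notin q^\N\}$ contains all $y$ with $|y|\ge1$.

\begin{Lem}\label{lem:sol}
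The equation $Lf=zf$ has the solutions
\begin{gather*}
U_k(z)=\al_k\tvpo{ay,a/y}{-q}{tq^k},\qquad V_k(z)=(-1)^kU_k(-z),\\
\Phi_k(y)=\al_k\Bigl(\frac ya\Bigr)^k
\tvpo{a/y,-a/y}{q/y^2}{-\frac{q^{2-k}}{a^2t}}.
\end{gather*}
The functions $U_k$, $V_k$ are entire, $\Phi_k$ is holomorphic on $\Omega$, and
\begin{equation}\label{eq:asym}
U_k(z)\sim\al_k,\quad V_k(z)\sim(-1)^k\al_k\quad(k\to\infty),\qquad
\Phi_k(y)\sim y^k\quad(k\to-\infty).
\end{equation}
\end{Lem}

\begin{proof}
For $f_k=\al_kg_k$ the equation reads
\[
2zg_k-ag_{k+1}-a^{-1}g_{k-1}=\frac{q^{1-k}}{at}\,(g_{k+1}-g_{k-1}).
\]
A series $g_k=\sum_w\beta(w)w^k$ satisfies this termwise if, for all $w$,
\[
t(1-ayw)(1-aw/y)\,\beta(w)=(1-q^2w^2)\,\beta(qw).
\]
Solving for $\beta$ supported on $\{q^n\}_{n\ge0}$ gives $U$, and solving for
$\beta$ supported on $\{q^{-n}y/a\}_{n\ge0}$ gives $\Phi$. The difference
equation persists when the series are continued in their argument.
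Multiplication by $(-1)^k$ anticommutes with $L$, which gives $V$.
Holomorphy is clear for those $k$ where the argument lies in the unit disc,
and the recurrence carries it to all $k$. The leading terms give
\eqref{eq:asym}.
\end{proof}

Letting $k\to-\infty$ in the Wronskian, we get from \eqref{eq:asym}
\begin{equation}\label{eq:WPhi}
[\Phi(y),\Phi(y^{-1})]=\hf(y-y^{-1}),\qquad y^{\pm1}\in\Omega.
\end{equation}
For $|y|\ge1$ the same limit gives $[\overline{\Phi(y)},\Phi(\bar y)]=0$. These
two solutions have the same asymptotic behaviour, so
\begin{equation}\label{eq:real}
\overline{\Phi(y)}=\Phi(\bar y),\qquad |y|\ge1.
\end{equation}
The next lemma is a form of Watson's formula \cite[(4.3.2)]{GaspR}.

\begin{Lem}\label{lem:W}
For $y\in\Omega$ we have
\begin{equation}\label{eq:Wc}
[\Phi(y),U(z)]=\hf(y-y^{-1})\,c(y),\qquad
c(y)=\frac{(a/y,-q/ay;q)_\infty\,\te(aty)}{(-q,y^{-2};q)_\infty\,\te(t)},
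\end{equation}
and $[\Phi(y),V(z)]=\hf(y-y^{-1})\,c(-y)$. The singularities of these
expressions at $y=\pm1$ are removable.
\end{Lem}

\begin{proof}
By analyticity we may assume $|y|>\max(|a|,|a|^{-1})$. By \eqref{eq:Heine},
\[
\frac{(ay)^kU_k(z)}{\al_k}=\frac{(a/y;q)_\infty}{(-q;q)_\infty}
\sum_{n=0}^\infty\frac{(-qy/a;q)_n}{(q;q)_n}\,y^{-2n}\rho_{k+n},\qquad
\rho_j=(ay)^j\frac{(atyq^j;q)_\infty}{(tq^j;q)_\infty}.
\]
It follows from \eqref{eq:theta} that $\rho_j\to\te(aty)/\te(t)$ as
$j\to-\infty$, and clearly $\rho_j\sim(ay)^j$ as $j\to\infty$. So the $n$-th
term is $O(|a/y|^n)$ uniformly in $k\le0$, and we may let $k\to-\infty$
termwise. By \eqref{eq:qbin} this gives $y^kU_k(z)\to c(y)$, and hence also
$y^kV_k(z)\to c(-y)$. Now let $k\to-\infty$ in the two Wronskians.
\end{proof}

\section{The self-adjoint extensions of $L$}\label{sec:ext}

In this section $L$ is regarded as a symmetric operator on $\lt$, with domain
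the span $\D$ of the standard basis vectors $e_k$. Its adjoint $L^\ast$ acts
by the same formula on $\D^\ast=\{\xi\in\lt\mid L\xi\in\lt\}$. We write
$[f,g]_\infty=\lim_{k\to\infty}[f,g]_k$.

By \eqref{eq:asym} the solutions $U(z)$ and $V(z)$ are linearly independent, so
every solution is $O(|\al_k|)$ as $k\to\infty$. Hence $\Phi(y)\in\lt$ for
$|y|>1$. For $\xi,\eta\in\lt$ we have $[\xi,\eta]_k\to0$ as $k\to-\infty$, so
$\Phi(y)$ spans $\ker(L^\ast-z)$. The points $z=\pm i$ correspond to $y=\pm\om$,
where $\om=i(1+\sqrt2)$. The vectors $\Phi(\pm\om)$ are complex conjugates by
\eqref{eq:real}, so they have equal norms. Von Neumann's theorem
\cite[\S XII.4]{DunfS} now says that the self-adjoint extensions of $L$ are the
restrictions of $L^\ast$ obtained by adjoining one of the real vectors
\[
h_\tau=e^{i\tau}\Phi(\om)+e^{-i\tau}\Phi(-\om),\qquad\tau\in[0,2\pi),
\]
to the domain of the closure of $L$. Such an extension is its own adjoint, so
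its domain consists of the $\xi\in\D^\ast$ with
$\langle L^\ast\xi,h_\tau\rangle=\langle\xi,L^\ast h_\tau\rangle$. By
\eqref{eq:Green} this domain is
\[
\D_\tau=\{\xi\in\D^\ast\mid[\xi,h_\tau]_\infty=0\},
\]
as in \cite[(4.3)]{Koel}. We fix $\tau$ and put $H=(L^\ast,\D_\tau)$.

Let $P(y)=(a/y,-q/ay;q)_\infty\,\te(aty/q)$. By \eqref{eq:theta},
\begin{equation}\label{eq:KP}
\hf(y-y^{-1})\,c(y)=K(y)P(y),\qquad
K(y)=\frac{-q}{2at\,\te(t)\,(-q,q/y^2;q)_\infty},
\end{equation}
and $K$ is even. By \eqref{eq:hyp} we have $\overline{at}=-at$ and
$\{\bar a,-q/\bar a\}=\{-a,q/a\}$. Therefore
\begin{equation}\label{eq:conj}
\overline{P(\bar y)}=P(-y),\qquad
\overline{\te(t)\,c(\bar y)}=\te(t)\,c(-y).
\end{equation}
In particular $P(\pm\om)$ are real. We define
\begin{equation}\label{eq:defs}
\begin{gathered}
A=e^{-i\tau}P(\om)+e^{i\tau}P(-\om),\\
\psi(z)=A\,U(z)+\bar A\,V(z),\qquad C(y)=A\,c(y)+\bar A\,c(-y).
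\end{gathered}
\end{equation}

\begin{Lem}\label{lem:bc}
For every $z\in\C$ we have $[\psi(z),h_\tau]_\infty=0$ and $\psi(z)\neq0$.
\end{Lem}

\begin{proof}
As $k\to\infty$ we have $U_k(z)-U_k(\pm i)=o(|\al_k|)$. So \eqref{eq:size} gives
$[\Phi(\pm\om),U(z)]_\infty=[\Phi(\pm\om),U(\pm i)]$, and likewise for $V$. By
Lemma \ref{lem:W} and \eqref{eq:KP},
\[
[h_\tau,U(z)]_\infty=K(\om)\bar A,\qquad [h_\tau,V(z)]_\infty=-K(\om)A.
\]
This proves the first claim. If $A$ were zero, every solution would satisfy
the boundary condition. Then $\Phi(\om)$ would be an eigenvector of the
self-adjoint operator $H$ with eigenvalue $i$. So $A\ne0$, and $\psi(z)\neq0$.
\end{proof}

\section{Spectral decomposition of $L$ in both cases}\label{sec:spec}

We now determine the spectral measure $E$ of $H$. Lemma \ref{lem:W} gives
\begin{equation}\label{eq:WC}
[\Phi(y),\psi(z)]=\hf(y-y^{-1})\,C(y).
\end{equation}
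Together with \eqref{eq:WPhi} this yields
\begin{equation}\label{eq:exp}
\psi(z)=C(y)\,\Phi(y^{-1})+C(y^{-1})\,\Phi(y),\qquad y^2\notin q^\Z,
\end{equation}
since the two sides have the same Wronskians with $\Phi(y^{\pm1})$. Put
\[
S=\bigl\{x_0=\hf(y_0+y_0^{-1})\bigm| |y_0|>1,\ C(y_0)=0\bigr\}.
\]
For $x_0\in S$ the Wronskian \eqref{eq:WC} vanishes, so that
\begin{equation}\label{eq:b}
\psi(x_0)=b(y_0)\,\Phi(y_0)
\end{equation}
for some $b(y_0)\ne0$. By \eqref{eq:exp} we have $b(y_0)=C(y_0^{-1})$ whenever
$y_0^2\notin q^{-\N}$. A product formula valid for every $x_0\in S$ is given in
\eqref{eq:bexplicit}.

\begin{Lem}\label{lem:res}
For $z\notin\R$, $|y|>1$ and $k\le l$,
\begin{equation}\label{eq:res}
\hf(y-y^{-1})\,C(y)\,\langle(z-H)^{-1}e_k,e_l\rangle=\Phi_k(y)\,\psi_l(z).
\end{equation}
The zeros of $C$ in $|y|>1$ are real and simple, and $C$ has no zeros on
$|y|=1$.
\end{Lem}

\begin{proof}
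The sequence $g_j=\Phi_{\min(j,k)}(y)\,\psi_{\max(j,k)}(z)$ lies in $\lt$ and
satisfies $(z-L)g=[\Phi(y),\psi(z)]\,e_k$. It belongs to $\D_\tau$ by Lemma
\ref{lem:bc}, and \eqref{eq:res} follows.

Let $C(y_0)=0$ with $|y_0|>1$. By \eqref{eq:b} we can choose $k=l$ so that the
right hand side of \eqref{eq:res} is non-zero at $y_0$. Since
$\|(z-H)^{-1}\|\le|\operatorname{Im}z|^{-1}$, there is $\delta>0$ with
$|C(y)|\ge\delta\,|\operatorname{Im}z|$ near $y_0$. So $y_0$ is a real, simple
zero.

By \eqref{eq:conj} we have $|C(y^{-1})|=|C(y)|$ on the unit circle. At a zero
on that circle, $\pm1$ not excepted, both terms in \eqref{eq:exp} would
therefore tend to $0$. This contradicts $\psi(z)\neq0$.
\end{proof}

As $C$ is meromorphic on $\C\setminus\{0\}$, bounded subsets of $S$ are finite.
So we can define a measure $\mu$, for the moment complex and on bounded sets, by
\begin{equation}\label{eq:mu}
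\int f\,d\mu=\frac1{2\pi}\int_0^\pi\frac{f(\cos\chi)}{|C(e^{i\chi})|^2}\,d\chi
+\sum_{x_0\in S}\frac{f(x_0)}{y_0\,C'(y_0)\,\overline{b(y_0)}}.
\end{equation}

\begin{Prp}\label{prp:shift}
The measure $\mu$ is positive. For all $k,l\in\Z$ and all Borel sets
$B\subset\R$,
\begin{equation}\label{eq:Ekl}
E_{kl}(B):=\langle E(B)e_k,e_l\rangle=\int_B\overline{\psi_k}\,\psi_l\,d\mu.
\end{equation}
\end{Prp}

\begin{proof}
Let $k\le l$, take $R>1$ with $\pm R\notin S$, and let $p$ be a polynomial with
$p(\pm R)=0$. We evaluate
\[
I=\frac1{2\pi i}\oint_{|z|=R}p(z)\,\langle(z-H)^{-1}e_k,e_l\rangle\,dz
\]
in two ways. On the contour $|z^2-R^2|=2R\,|\operatorname{Im}z|$, so
$p(z)/(z-x)$ is bounded there, uniformly in $x\in\R$. The spectral theorem,
Fubini's theorem and Cauchy's formula give $I=\int_{-R}^Rp\,dE_{kl}$.

On the other hand $dz=\hf(y-y^{-1})\,dy/y$, so that by \eqref{eq:res}
\[
I=\frac1{2\pi i}\oint_\Gamma p(z)\,\psi_l(z)\,\frac{\Phi_k(y)}{C(y)}\,
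\frac{dy}y,
\]
where $\Gamma$ is the positively oriented curve in $|y|>1$ corresponding to
$|z|=R$. The integrand is meromorphic in a neighbourhood of $|y|\ge1$. By Lemma
\ref{lem:res} it has no poles on the unit circle, and we shrink $\Gamma$ to
that circle. By \eqref{eq:real} and \eqref{eq:b} we have
$\Phi_k(y_0)=\overline{\psi_k(x_0)}/\overline{b(y_0)}$, so each $x_0\in S$ with
$|x_0|<R$ contributes the residue
\[
\frac{p(x_0)\,\overline{\psi_k(x_0)}\,\psi_l(x_0)}
{y_0\,C'(y_0)\,\overline{b(y_0)}}.
\]
On the unit circle we combine the points $y=e^{i\chi}$ and $y^{-1}$. The complex
conjugate of \eqref{eq:exp}, divided by $|C(y)|^2=|C(y^{-1})|^2$, is
\[
\frac{\overline{\psi_k(\cos\chi)}}{|C(y)|^2}
=\frac{\Phi_k(y)}{C(y)}+\frac{\Phi_k(y^{-1})}{C(y^{-1})}.
\]
Hence $I=\int_{-R}^Rp\,\overline{\psi_k}\,\psi_l\,d\mu$.

By the Weierstrass approximation theorem the two measures in \eqref{eq:Ekl}
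agree on $(-R,R)$. The case $k=l$ shows that $\mu$ is positive, because the
$\psi_k$ have no common zero. It also shows that $\psi_k\in L^2(\mu)$, so we can
let $R\to\infty$. The case $k>l$ follows by complex conjugation.
\end{proof}

\begin{Thm}\label{thm:main}
Let $a,t$ satisfy \eqref{eq:hyp}, as they do in cases {\rm(1)} and {\rm(2)}. Let
$\tau\in[0,2\pi)$, and let $\psi$ and $\mu$ be given by \eqref{eq:defs} and
\eqref{eq:mu}. The transform
\[
(\F\xi)(x)=\sum_{k\in\Z}\xi_k\,\overline{\psi_k(x)},\qquad\xi\in\D,
\]
extends to a unitary map from $\lt$ onto $L^2(\mu)$, which carries
$(L^\ast,\D_\tau)$ to multiplication by $x$. Thus for $\xi\in\D_\tau$ and
$\eta\in\lt$
\begin{equation}\label{eq:main}
\begin{split}
\langle L^\ast\xi,\eta\rangle={}&\frac1{2\pi}\int_0^\pi
\frac{\cos\chi\,(\F\xi)(\cos\chi)\,\overline{(\F\eta)(\cos\chi)}}
{|A\,c(e^{i\chi})+\bar A\,c(-e^{i\chi})|^2}\,d\chi\\
&+\sum_{x_0\in S}
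\frac{x_0\,(\F\xi)(x_0)\,\overline{(\F\eta)(x_0)}}
{y_0\,C'(y_0)\,\overline{b(y_0)}}.
\end{split}
\end{equation}
The continuous spectrum is $[-1,1]$. The point spectrum is $S$, which is an
unbounded subset of $\R\setminus[-1,1]$ without finite accumulation points.
\end{Thm}

\begin{proof}
By Proposition \ref{prp:shift} with $B=\R$, the map $\F$ extends to an isometry
on $\lt$. By continuity
$\langle E(B)\xi,\eta\rangle=\int_B\F\xi\,\overline{\F\eta}\,d\mu$ for all
$\xi,\eta\in\lt$. Expanding $\|\F E(B)\xi-1_B\F\xi\|^2$ with this identity gives
$0$, so $\F E(B)=1_B\F$. If $f$ is orthogonal to the range of $\F$, it follows
that $\int_Bf\psi_k\,d\mu=0$ for all $B$ and $k$. Then $f=0$, since the
$\psi_k$ have no common zero. So $\F$ is unitary and carries $H$ to
multiplication by $x$. The spectrum can now be read off from \eqref{eq:mu}.
The set $S$ is unbounded because $\|He_k\|\ge\hf a_k\to\infty$ as $k\to\infty$.
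\end{proof}

Since $\F e_k=\overline{\psi_k}$, the orthogonality relations and the inversion
formula are immediate.

\begin{Cor}\label{cor:orth}
The functions $\psi_k$, $k\in\Z$, form an orthonormal basis of $L^2(\mu)$, and
$\xi_l=\int(\F\xi)\,\psi_l\,d\mu$ for all $\xi\in\lt$ and $l\in\Z$.
\end{Cor}

\begin{Rmk}\label{rmk:compare}
We compare Theorem \ref{thm:main} with \cite[Thms.~5.8, 6.3]{Koel}, as stated
in the arXiv version. There $\tau$ is called $\te$, and
\[
U=\al u,\quad V=\al v,\quad \Phi(y)=\al F(y^{-1})=\Psi(z),\quad
c(\pm y)=c(y;\pm a,t).
\]
In case (1) the $\al_k$ of \cite{Koel} contain a free constant phase, which has
no effect on the result and which we have fixed by \eqref{eq:alpha}. The
statements then agree, apart from the following corrections.

(i) For $y_0^2\notin q^{-\N}$ we have $b(y_0)=C(y_0^{-1})$, so by
\eqref{eq:conj}
\[
\mu(\{x_0\})=\frac{\te(\bar t)}{\te(t)}\,
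\Res_{y=y_0}\frac1{y\,C(y)\,C(y^{-1})}.
\]
The mass printed in \cite{Koel} is this residue without the unimodular factor
in front. That factor is $1$ in case (2). In case (1) it is needed to make the
mass positive.

(ii) The points with $y_0^2=q^{-n}$, $n\in\N$, are not singled out in
\cite{Koel}. Each of them is a zero of $C$ for a suitable $\tau$, because
$|c(y_0)|=|c(-y_0)|$ and $A$ runs through an ellipse around $0$. If
$(a^2q^{-n};q^2)_n=0$, then $\Phi(y^{-1})$ is regular at $y_0$ and (i) still
applies. Otherwise $\Phi(y^{-1})$ has a simple pole, the first term of
\eqref{eq:exp} has a non-zero limit, and $b(y_0)\ne C(y_0^{-1})$. For a formula
without exceptions, note that \eqref{eq:alpha} gives
\[
a_k\al_k\al_{k+1}=a^{2k+1}\,
\frac{(-q^{1-k}/a^2t;q)_\infty}{(q^{1-k}/t;q)_\infty}.
\]
Letting $k\to\infty$ and using \eqref{eq:theta} and \eqref{eq:asym}, we find
$[U(z),V(z)]=a\,\te(-a^2t)/\te(t)$. The Wronskian of \eqref{eq:b} with $V(x_0)$
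now gives
\begin{equation}\label{eq:bexplicit}
b(y_0)=\frac{2aA\,\te(-a^2t)}{(y_0-y_0^{-1})\,\te(t)\,c(-y_0)},\qquad x_0\in S.
\end{equation}

(iii) Since $\om^{-1}=i(1-\sqrt2)$, the numbers $P(\om)$ and $P(-\om)$ are the
constants $E$ and $F$ of \cite[Lemma~5.4]{Koel}, so that our $A$ is the one
defined there. In \cite[Lemma~6.2]{Koel} these constants are interchanged, as
one also sees by comparing the two lemmas at $a=iq^{1/2}$, $t<0$, where both
apply. This amounts to replacing $\tau$ by $-\tau$ in case (2). Finally,
$\overline{\psi_l}$ should read $\psi_l$ in \cite[Cor.~5.10]{Koel}.
\end{Rmk}

\end{document}
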